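\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[The third moment of $n^2\alpha$ in short intervals]{On the third moment of fractional parts of $n^2\alpha$ in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ count the points $\alpha,4\alpha,\dots,N^2\alpha$ modulo $1$ that fall in a random interval of length $L/N$. Technau and Walker proved that, for almost all $\alpha$, the third moment of $W$ is asymptotic to $L^3$ when $L>N^{1/4+\varepsilon}$. We give a short, self-contained proof, which works in the wider range $L>(\log N)^{3+\varepsilon}$.

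By convexity the third moment is at least $L^3$ for every $\alpha$. It is therefore enough to bound its mean over $\alpha$ from above, and we do this by counting equally spaced points in an arc. No exponential sums or rational approximations are needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\alpha\in[0,1]$. We study how evenly the points $\alpha n^2 \bmod 1$, with $n\leqslant N$, are shared among short intervals when $\alpha$ is generic.

For long intervals the answer comes from discrepancy. A theorem of Erd\H{o}s and Koksma \cite{EK49} shows that, for almost all $\alpha$, every interval of length $L/N$ contains $L+O_{\alpha,\varepsilon}(N^{1/2+\varepsilon})$ of these points. To go below $L=N^{1/2}$ one places the interval at random. Take $Y$ uniformly distributed on $[0,1)$, and for $0<L\leqslant N$ put
\[
W_{\alpha,L,N}:=\vert\{n\leqslant N:\alpha n^2\in[Y,Y+L/N]\bmod 1\}\vert .
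\]
Then $\E W_{\alpha,L,N}=L$ for every $\alpha$. Rudnick and Sarnak \cite{RS98} conjectured that, for almost all $\alpha$ and fixed $L$, this random variable has a Poisson limit law. They proved that its variance tends to $L$, by an $L^2$ estimate in $\alpha$, and they observed that the corresponding $L^2$ estimate for the third moment is false. Technau and Walker showed that it stays false for $L$ up to about $N^{1/3}$, and were nevertheless able to prove the following.

\begin{Theorem}[Technau--Walker \cite{TW22}]\label{thm:TW}
Let $\varepsilon>0$. For almost all $\alpha\in[0,1]$ one has $\E W_{\alpha,L,N}^3=L^3(1+o_{\alpha,\varepsilon}(1))$ as $N\to\infty$, uniformly for real $L$ with $N^{1/4+\varepsilon}<L\leqslant N$.
\end{Theorem}

Our purpose is to give a simple proof of this theorem. At no extra cost, the proof lowers the threshold to a power of $\log N$.

\begin{Theorem}[Main Theorem]\label{thm:main}
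Let $\varepsilon>0$. For almost all $\alpha\in[0,1]$ one has
\[
\E W_{\alpha,L,N}^3=L^3(1+o_{\alpha,\varepsilon}(1))
\]
as $N\to\infty$, uniformly for real $L$ with $(\log N)^{3+\varepsilon}<L\leqslant N$.
\end{Theorem}

In \cite{TW22} the third moment is derived from an asymptotic for triple correlations. We work with the moment directly, and then recover the correlations from it.

\begin{Definition}[Triple correlation function]
Write $\{t\}_{\sgn}$ for the representative of $t\bmod 1$ in $(-1/2,1/2]$. For compactly supported $g:\mathbb{R}^2\to[0,1]$, set
\[
R_3(\alpha,L,N,g):=\frac1N\sum_{\substack{x,y,z\leqslant N\\ \text{distinct}}}
g\Big(\frac NL\{\alpha(x^2-y^2)\}_{\sgn},\frac NL\{\alpha(y^2-z^2)\}_{\sgn}\Big).
\]
\end{Definition}

\begin{Theorem}[Triple correlations]\label{thm:corr}
Let $\varepsilon>0$. For almost all $\alpha\in[0,1]$, and every continuous compactly supported $g:\mathbb{R}^2\to[0,1]$, one has
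\[
R_3(\alpha,L,N,g)=(1+o_{\alpha,\varepsilon,g}(1))\,L^2\int g(\mathbf{w})\,d\mathbf{w}
\]
as $N\to\infty$, uniformly for real $L$ with $(\log N)^{3+\varepsilon}<L<N^{1-\varepsilon}$.
\end{Theorem}

We know of two earlier routes to Theorem \ref{thm:TW}. The original one builds on work of Rudnick--Sarnak--Zaharescu \cite{RSZ01} and Heath-Brown \cite{HB10}. It approximates $\alpha$ by fractions with prime denominator, and counts solutions to pairs of quadratic congruences by means of complete exponential sums. A shorter one was found by Lutsko \cite{Lu22}. He applies Poisson summation to the correlation function, treats the diagonal terms by inclusion--exclusion and induction, and concludes with a mean-square bound for quadratic Weyl sums from \cite{RS98}. The moments are then obtained from the correlations. Lutsko's argument has two merits that ours lacks: it applies to every diophantine $\alpha$, and to correlations of every order. For the third moment, both routes stop at $N^{1/4+\varepsilon}$. More recently, Lutsko, Rome and Technau \cite{LRT26} reached constant $L$ for the higher correlations of $\alpha n^d$, but only for large $d$.

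Our starting point is Jensen's inequality, which gives
\begin{equation}\label{eq:jensen}
\E W_{\alpha,L,N}^3\geqslant(\E W_{\alpha,L,N})^3=L^3\qquad\text{for every }\alpha .
\end{equation}
So the error term in Theorem \ref{thm:main} is never negative. To show that it is small for most $\alpha$, it suffices to show that its \emph{mean} over $\alpha$ is small. Its variance, where the Rudnick--Sarnak obstruction lies, plays no part.

Each ingredient is familiar on its own. Hauke and Zafeiropoulos \cite{HZ21} use the second-moment form of \eqref{eq:jensen} to reduce asymptotics for long-range pair correlations to upper bounds. Triple correlations were averaged over a parameter by Aistleitner, Blomer and Radziwi{\l}{\l} \cite{ABR24}, who deduced one-sided almost sure results for flat tori. Our bound \eqref{eq:overlap} is an overlap estimate of the kind that is classical in metric diophantine approximation (see \cite{Ha98}). Passing to a sparse sequence of parameters by monotonicity is also standard (see \cite{RS98} and \cite[Appendix A]{TW22}). What seems to be new is the remark that, because of \eqref{eq:jensen}, these tools already settle the problem.

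The paper is arranged as follows. In Section \ref{sec:main} we prove Theorem \ref{thm:main} subject to one lemma, and in Section \ref{sec:lemma} we prove the lemma. These two sections form the complete proof of Theorem \ref{thm:TW}, and they quote nothing from the literature. Theorem \ref{thm:corr} is deduced in Section \ref{sec:corr}, and Section \ref{sec:remarks} discusses the limits of the method. An appendix replaces the squares by an arbitrary increasing sequence of integers.\\

\noindent\textbf{Notation}: The symbol $\E$ always denotes the average over $Y$, with $\alpha$ held fixed. The variables $n,x,y,z$ are positive integers, and $\tau(n)$ is the number of divisors of $n$. We write $A\ll B$ for $A=O(B)$, with subscripts to show what the implied constant depends on.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Define the relative error
\[
\Delta(\alpha,L,N):=L^{-3}\,\E W_{\alpha,L,N}^3-1 ,
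\]
which is non-negative by \eqref{eq:jensen}. The following estimate is proved in Section \ref{sec:lemma}.

\begin{Lemma}\label{lem:mean}
If $1\leqslant L\leqslant N$, then
\[
\int_0^1\Delta(\alpha,L,N)\,d\alpha\ll\frac{(\log 2N)^2}{L}.
\]
\end{Lemma}

Fix $\lambda\in(1,2]$. For $j\geqslant1$ let $N_j=\lfloor\lambda^j\rfloor$, and let $\mathcal{L}_j$ consist of those numbers $\lambda^{-i}N_j$, with $i=0,1,2,\dots$, that are at least $j^{3+\varepsilon/2}$. Put
\[
\Delta_j(\alpha):=\sum_{L\in\mathcal{L}_j}\Delta(\alpha,L,N_j).
\]
Applying Lemma \ref{lem:mean} and summing a geometric series, we get $\int_0^1\Delta_j(\alpha)\,d\alpha\ll_\lambda j^{-1-\varepsilon/2}$. The series $\sum_j\Delta_j(\alpha)$ thus has non-negative terms and a finite integral. Hence $\Delta_j(\alpha)\to0$ for almost all $\alpha$.

Now let $N$ be large in terms of $\lambda$ and $\varepsilon$, and let $(\log N)^{3+\varepsilon}<L\leqslant N$. Choose integers $j\geqslant 1$ and $i\geqslant0$ with
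\[
\lambda^{j-1}<N\leqslant\lambda^j,\qquad\lambda^{-i-1}<L/N\leqslant\lambda^{-i},
\]
and set $L'=\lambda^{-i}N_j$. Then $N\leqslant N_j$ and $L\leqslant L'\leqslant\lambda^2L$. Since $j\ll_\lambda\log N$, it follows that $L'\in\mathcal{L}_j$. Adding points and lengthening the interval can only increase the count, so $W_{\alpha,L,N}\leqslant W_{\alpha,L',N_j}$. Therefore
\[
1\leqslant L^{-3}\,\E W_{\alpha,L,N}^3\leqslant\lambda^6(1+\Delta_j(\alpha)).
\]
The right-hand side does not depend on $L$, and for almost all $\alpha$ it tends to $\lambda^6$ as $N\to\infty$. Taking $\lambda=1+1/m$ for $m=1,2,\dots$, and discarding a null set for each $m$, we obtain the theorem. \qed

\section{Proof of Lemma \ref{lem:mean}}\label{sec:lemma}

Let $\delta=L/N$, and let $\chi$ be the indicator function of the arc $[0,\delta]\bmod 1$. Expanding the cube gives $\int_0^1\E W_{\alpha,L,N}^3\,d\alpha=\sum_{x,y,z\leqslant N}P(x,y,z)$, where
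\[
P(x,y,z):=\int_0^1\!\!\int_0^1\chi(\alpha x^2-Y)\,\chi(\alpha y^2-Y)\,\chi(\alpha z^2-Y)\,dY\,d\alpha .
\]
As $P$ is symmetric, we may estimate it assuming that $x\leqslant y\leqslant z$. Write $u=y^2-x^2$ and $v=z^2-x^2$. The substitution $\beta=\alpha x^2-Y$ gives
\begin{equation}\label{eq:P}
P(x,y,z)=\int_0^1\!\!\int_0^1\chi(\beta)\,\chi(\beta+u\alpha)\,\chi(\beta+v\alpha)\,d\alpha\,d\beta .
\end{equation}
If $v\neq0$, then $\int_0^1\chi(\beta+v\alpha)\,d\alpha=\delta$ for every $\beta$. So $P=\delta^2$ when exactly two of $x,y,z$ coincide, while $P=\delta$ when all three do. These triples contribute at most $3L^2+L$ in total.

Suppose that $x<y<z$, and write $u/v=p/q$ in lowest terms, with $q=q(x,y,z)$. For an integer $k$, replace $\alpha$ by $\alpha+k/v$ in \eqref{eq:P}. This changes neither the integral nor the first and third factors, and it moves the argument of the second factor by $kp/q$. As $k$ runs from $1$ to $q$, that argument runs through $q$ equally spaced points modulo $1$, of which at most $\delta q+1$ lie in the arc. Averaging over $k$, we find that
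\begin{equation}\label{eq:overlap}
P(x,y,z)\leqslant\Big(\delta+\frac1q\Big)\int_0^1\!\!\int_0^1\chi(\beta)\,\chi(\beta+v\alpha)\,d\alpha\,d\beta=\delta^3+\frac{\delta^2}{q}.
\end{equation}

It remains to sum $1/q$. Fix $x$ and $z$, and hence $v$. Different values of $y$ give different fractions $u/v\in(0,1)$. Their denominators divide $v$, and fewer than $q$ of them have a given denominator $q$. The sum of $1/q$ over $y$ is therefore at most $\tau(v)\leqslant\tau(z-x)\tau(z+x)$. Since the pair $(z-x,z+x)$ determines $(x,z)$, we get
\begin{equation}\label{eq:divisor}
\sum_{x<y<z\leqslant N}\frac1{q(x,y,z)}\leqslant\Big(\sum_{n\leqslant2N}\tau(n)\Big)^2\leqslant\Big(\sum_{1\leqslant d\leqslant2N}\frac{2N}{d}\Big)^2\ll N^2(\log2N)^2 .
\end{equation}
Each such triple occurs in six orders, and the terms $\delta^3$ from \eqref{eq:overlap} add up to at most $N^3\delta^3=L^3$. Altogether
\[
\int_0^1\E W_{\alpha,L,N}^3\,d\alpha\leqslant L^3+3L^2+L+O\big(L^2(\log2N)^2\big),
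\]
and the lemma follows on dividing by $L^3$. \qed

\section{Proof of Theorem \ref{thm:corr}}\label{sec:corr}

Fix an $\alpha$ for which Theorem \ref{thm:main} holds with $\varepsilon/2$ in place of $\varepsilon$. For large $N$ we may then apply that theorem with $cL$ in place of $L$, for any fixed $c>0$. All estimates below are uniform in $L$.

For $w\geqslant0$ we have
\begin{equation}\label{eq:cubic}
w^3-L^3-3L^2(w-L)=(w-L)^2(w+2L)\geqslant\vert w-L\vert^3 .
\end{equation}
Taking $w=W_{\alpha,L,N}$ and averaging over $Y$ gives
\begin{equation}\label{eq:L3}
\E\vert W_{\alpha,L,N}-L\vert^3\leqslant L^3\Delta(\alpha,L,N).
\end{equation}
Let $\delta=L/N$, so that $\delta\to0$. Fix $\eta\in(0,1)$, and write $V(Y)$ for $W_{\alpha,\eta L,N}$ regarded as a $1$-periodic function of $Y$. By \eqref{eq:L3}, the function $V/(\eta L)$ tends to $1$ in $L^3[0,1]$, and so do its translates. H\"older's inequality now shows that
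\begin{equation}\label{eq:shifted}
\int_0^1V(Y+\delta w_1)\,V(Y)\,V(Y-\delta w_2)\,dY=(1+o(1))(\eta L)^3,
\end{equation}
uniformly in $\mathbf{w}=(w_1,w_2)\in\mathbb{R}^2$.

We first treat the correlation sum in which repeated indices are allowed, namely
\[
R^*(g):=\frac1N\sum_{x,y,z\leqslant N}g(\mathbf{d}_{x,y,z}),\qquad
\mathbf{d}_{x,y,z}:=\frac1\delta\big(\{\alpha(x^2-y^2)\}_{\sgn},\{\alpha(y^2-z^2)\}_{\sgn}\big).
\]
Let $h\geqslant0$ be continuous with compact support. Multiply \eqref{eq:shifted} by $h(\mathbf{w})$ and integrate over $\mathbf{w}$. The product in \eqref{eq:shifted} counts the triples $(x,y,z)$ for which there is some $\mathbf{t}\in[0,\eta]^3$ with
\[
\alpha x^2\equiv Y+\delta(t_1+w_1),\qquad\alpha y^2\equiv Y+\delta t_2,\qquad\alpha z^2\equiv Y+\delta(t_3-w_2)\pmod 1 .
\]
When $\mathbf{w}$ lies in the support of $h$ and $\delta$ is small, these conditions are equivalent to
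\[
Y\equiv\alpha y^2-\delta t_2\pmod1,\qquad\mathbf{w}=\mathbf{d}_{x,y,z}+(t_2-t_1,\,t_3-t_2).
\]
The map $\mathbf{t}\mapsto(Y,\mathbf{w})$ is injective and multiplies volumes by $\delta$. So each triple contributes $\delta\eta^3h_\eta(\mathbf{d}_{x,y,z})$, where
\[
h_\eta(\mathbf{w}):=\eta^{-3}\int_{[0,\eta]^3}h\big(\mathbf{w}+(t_2-t_1,\,t_3-t_2)\big)\,d\mathbf{t}.
\]
Summing over the triples and dividing by $\eta^3L$, we obtain
\begin{equation}\label{eq:smoothed}
R^*(h_\eta)=(1+o(1))L^2\int h(\mathbf{w})\,d\mathbf{w}.
\end{equation}

Let $g^+(\mathbf{w})$ and $g^-(\mathbf{w})$ be the maximum and minimum of $g$ on $\mathbf{w}+[-\eta,\eta]^2$. Then $(g^-)_\eta\leqslant g\leqslant(g^+)_\eta$, and $\int g^\pm\to\int g$ as $\eta\to0$ by uniform continuity. Applying \eqref{eq:smoothed} with $h=g^\pm$, and then letting $\eta\to0$, gives $R^*(g)=L^2\int g+o(L^2)$.

Finally we remove the repeated indices. Let $g$ be supported in $[-C,C]^2$, and let $K$ be the number of pairs $x,y\leqslant N$, equal or not, with $\vert\{\alpha(x^2-y^2)\}_{\sgn}\vert\leqslant C\delta$. Then $0\leqslant R^*(g)-R_3(\alpha,L,N,g)\leqslant3K/N$. For each such pair, both $\alpha x^2$ and $\alpha y^2$ lie in $[Y,Y+2C\delta]\bmod1$ with probability at least $C\delta$. Hence
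\[
KC\delta\leqslant\E W_{\alpha,2CL,N}^2\leqslant\big(\E W_{\alpha,2CL,N}^3\big)^{2/3}\ll C^2L^2
\]
for large $N$. Thus $K/N\ll CL=o(L^2)$, and the theorem follows. \qed

\section{Concluding remarks}\label{sec:remarks}

Some growth condition on $L$ is needed in Theorem \ref{thm:main}. Indeed, \eqref{eq:cubic} shows that $\E W_{\alpha,L,N}^3\geqslant L^3+2L\Var(W_{\alpha,L,N})$, and for fixed $L$ the variance tends to $L$ for almost all $\alpha$ by \cite{RS98}. We have not tried to optimise the power of $\log N$. The method gives no asymptotic for fixed $L$, because \eqref{eq:jensen} is then no longer sharp.

One can see directly why the Rudnick--Sarnak obstruction does no harm. If $0\leqslant\alpha\leqslant L/(2N^3)$, then all $N$ points lie in an arc of length $L/(2N)$, and so
\[
\tfrac12LN^{k-1}\leqslant\E W_{\alpha,L,N}^k\leqslant LN^{k-1}\qquad(k\geqslant1).
\]
These $\alpha$ contribute at least $L^3N/8$ to the mean square of $\E W_{\alpha,L,N}^3$, which swamps $L^6$ when $L=o(N^{1/3})$. To the mean itself they contribute at most $L^2/(2N)$.

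The same $\alpha$ show that $\int_0^1\E W_{\alpha,L,N}^k\,d\alpha\geqslant L^2N^{k-4}/4$. So for $k\geqslant5$ the mean of the $k^{th}$ moment is not asymptotic to $L^k$ when $L=o(N^{(k-4)/(k-2)})$, and our argument cannot carry over unchanged. This example does not exclude $k=4$, which we leave open.

\appendix
\section{General integer sequences}

Apart from their being distinct integers, the squares were used only in \eqref{eq:divisor}. A known bound for GCD sums can take the place of that step. This yields the following result, whose analogue for pair correlations is in \cite{HZ21}.

\begin{Theorem}
Let $(a_n)_{n=1}^\infty$ be any strictly increasing sequence of positive integers. Then Theorems \ref{thm:main} and \ref{thm:corr} remain true with $a_n$ in place of $n^2$, provided that the condition $L>(\log N)^{3+\varepsilon}$ is replaced by $L>N^\varepsilon$.
\end{Theorem}

\begin{proof}
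For every $\kappa>0$ and all distinct positive integers $n_1,\dots,n_M$, one has
\[
\sum_{k,l=1}^M\frac{\gcd(n_k,n_l)}{\sqrt{n_kn_l}}\ll_\kappa M^{1+\kappa}.
\]
This goes back to Dyer and Harman \cite{DH86}; a sharper bound is proved in \cite{BS15}. In Section \ref{sec:lemma} we now have $u=a_y-a_x$ and $v=a_z-a_x$, and
\[
\frac1q=\frac{\gcd(u,v)}{v}\leqslant\frac{\gcd(u,v)}{\sqrt{uv}}.
\]
For each $x$, apply the GCD bound with $\kappa=\varepsilon/4$ to the integers $a_y-a_x$, where $x<y\leqslant N$. The left-hand side of \eqref{eq:divisor} is then $O_\varepsilon(N^{2+\varepsilon/4})$, so Lemma \ref{lem:mean} holds with the bound $O_\varepsilon(N^{\varepsilon/4}/L)$. In the definition of $\mathcal{L}_j$, replace $j^{3+\varepsilon/2}$ by $N_j^{\varepsilon/2}$. Then $\int_0^1\Delta_j(\alpha)\,d\alpha\ll_{\lambda,\varepsilon}N_j^{-\varepsilon/4}$, which is summable. The rest of Sections \ref{sec:main} and \ref{sec:corr} is unchanged.
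\end{proof}

\begin{thebibliography}{10}

\bibitem{ABR24}
C.~Aistleitner, V.~Blomer, and M.~Radziwi{\l}{\l}.
\newblock Triple correlation and long gaps in the spectrum of flat tori.
\newblock {\em J. Eur. Math. Soc.}, 26, 2024. arXiv:1809.07881.

\bibitem{BS15}
A.~Bondarenko and K.~Seip.
\newblock GCD sums and complete sets of square-free numbers.
\newblock {\em Bull. London Math. Soc.}, 47:29--41, 2015. arXiv:1402.0249.

\bibitem{DH86}
T.~Dyer and G.~Harman.
\newblock Sums involving common divisors.
\newblock {\em J. London Math. Soc. (2)}, 34:1--11, 1986.

\bibitem{EK49}
P.~Erd\H{o}s and J.~Koksma.
\newblock On the uniform distribution modulo 1 of sequences $(f(n,\vartheta))$.
\newblock {\em Nederl. Akad. Wetensch., Proc.}, 52:851--854, 1949.

\bibitem{Ha98}
G.~Harman.
\newblock {\em Metric Number Theory}.
\newblock Clarendon Press, Oxford, 1998.

\bibitem{HZ21}
M.~Hauke and A.~Zafeiropoulos.
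\newblock Weak Poissonian correlations.
\newblock arXiv:2112.11813.

\bibitem{HB10}
D.~R. Heath-Brown.
\newblock Pair correlation for fractional parts of $\alpha n^2$.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 148(3):385--407, 2010.

\bibitem{Lu22}
C.~Lutsko.
\newblock Long-range correlations of sequences modulo 1.
\newblock {\em J. Number Theory}, 234, 2022. arXiv:2007.09292.

\bibitem{LRT26}
C.~Lutsko, N.~Rome, and N.~Technau.
\newblock Poissonian correlations of $\alpha n^d$ mod $1$.
\newblock arXiv:2605.06974.

\bibitem{RS98}
Z.~Rudnick and P.~Sarnak.
\newblock The pair correlation function of fractional parts of polynomials.
\newblock {\em Comm. Math. Phys.}, 194(1):61--70, 1998.

\bibitem{RSZ01}
Z.~Rudnick, P.~Sarnak, and A.~Zaharescu.
\newblock The distribution of spacings between the fractional parts of $n^2\alpha$.
\newblock {\em Invent. Math.}, 145(1):37--57, 2001.

\bibitem{TW22}
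N.~Technau and A.~Walker.
\newblock On the triple correlations of fractional parts of $n^2\alpha$.
\newblock {\em Canad. J. Math.}, 74, 2022. arXiv:2005.01490.

\end{thebibliography}
\end{document}
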